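\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\tq}{\; : \;}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title{Involved indices and a short proof of the minimum apparent distance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
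Bernal, Bueno-Carre\~no and Sim\'on showed that the apparent distance of a semisimple abelian code may be computed through a descending sequence of families of hypermatrices. This paper gives a short proof of their theorem in any number of variables. It rests on one fact: every nonzero hypermatrix has a nonzero entry such that erasing other entries cannot lower the apparent distance. Deleting the orbit of such an entry, and repeating, produces the required sequence with a single hypermatrix in each family. For fixed roots of unity, the number of hypermatrices examined is at most the number of primitive idempotents in the code, a bound previously given for two variables. Finally, we deduce that the apparent distance is computable in time polynomial in the length, and we observe that the same proof covers the strong apparent distance and its generalizations.
\end{abstract}

\section{Introduction}

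The BCH bound estimates the minimum distance of a cyclic code from a run of consecutive zeros. Its counterpart for abelian codes is the apparent distance, introduced by Camion \cite{Camion} and expressed in terms of matrices, for two variables, by Sabin \cite{Sabin}. Once the roots of unity are fixed, it is a minimum over the nonzero idempotents of the code. A code with $\nu$ primitive idempotents has $2^\nu-1$ of them.

In \cite{BBS}, Bernal, Bueno-Carre\~no and Sim\'on found how to avoid this exhaustive search. For two variables they follow a chain of at most $\nu$ matrices \cite[Proposition 19 and Remark 20]{BBS}. Their main theorem \cite[Theorem 22]{BBS} treats any number of variables. Its proof applies the whole theorem recursively to hypercolumns, each with its own orbit structure, and lifts the results back to the original hypermatrix. The chain is thereby replaced by branching families, whose sizes are not estimated. Later, Bernal, Guerreiro and Sim\'on \cite[Section 6]{BGS} stated the bivariate result for more general bounds, referring to \cite{BBS} for the argument. We know of no other proof.

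Our goal is to prove the main theorem with no branching and no lifting. We follow the maximum that defines the apparent distance down to a single entry, whose position we call an involved index. As long as this entry is kept, erasing other entries cannot lower the apparent distance (Lemma~\ref{key}). This statement does not mention orbits, so the induction on the number of variables need not keep track of them. The algorithm then deletes the orbit of an involved index until nothing is left.

Two ideas come from earlier work. Involved hypercolumns are defined in \cite{BBS}, and the inequality in our inductive step is the one behind \cite[Lemma 18]{BBS}. Repeated deletion of an extremal element is a classical method: see Mullat \cite{Mullat} on monotone systems, Matula and Beck \cite{MB} on graph degeneracy, and the general formulation of Eppstein \cite[Theorem 1]{Eppstein}. What we add is the observation that the apparent distance fits this method in every dimension. Our proof uses no result from these papers.

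In Section II we fix the notation. Section III introduces involved indices and proves the only lemma that we need. Section IV contains the algorithm and the proof of the theorem. In Section V we give some applications.

\section{Notation and preliminaries}

Throughout, $q$ is a prime power, $s,t$ are positive integers, and $r_1,\dots,r_s$ are positive integers coprime to $q$. We set $I=\Z_{r_1}\times\cdots\times\Z_{r_s}$ and write $\bi(k)$ for the $k$-th coordinate of $\bi\in I$. Multiplication by $q^t$ permutes $I$. Its orbits are the \textit{$q^t$-orbits}, and $\Q_t$ denotes the set of all of them.

A \textit{hypermatrix} of dimension $s$ is an array $M=(a_\bi)_{\bi\in I}$. Only its support $\supp(M)=\{\bi\tq a_\bi\neq0\}$ will matter, so we take all entries in $\{0,1\}$. We write $P\leq M$ if $\supp(P)\subseteq\supp(M)$, and $P<M$ if the inclusion is strict. For $D\subseteq I$, the hypermatrix with support $I\setminus D$ is denoted by $M(D)$. It is a \textit{$q^t$-orbits hypermatrix} if $D$ is a union of $q^t$-orbits.

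For $1\leq k\leq s$ and $b\in\Z_{r_k}$, the \textit{hypercolumn} $H_M(k,b)$ is the $(s-1)$-dimensional array of the entries with $\bi(k)=b$. If it is nonzero, $\omega_M(k,b)$ denotes the number of zero hypercolumns that immediately follow it; that is, the largest $w\geq0$ such that
\[H_M(k,b+1)=\dots=H_M(k,b+w)=0,\]
with addition modulo $r_k$.

\begin{definition}\label{defdist}
\cite[Definitions 5, 6 and 11]{BBS}. The \textit{apparent distance} $d^*(M)$ is defined as follows.
\begin{enumerate}
\item $d^*(0)=0$.
\item If $s=1$ and $M\neq0$, then $d^*(M)$ is one more than the length of the longest cyclic run of zeros of $M$.
\item If $s\geq2$ and $M\neq 0$, then
\begin{equation}\label{rec}
d^*(M)=\max\left\{(\omega_M(k,b)+1)\,d^*(H_M(k,b))\tq H_M(k,b)\neq0\right\}.
\end{equation}
\end{enumerate}
A pair $(k,b)$ attaining the maximum in \eqref{rec} is an \textit{involved pair} of $M$. The \textit{minimum apparent distance} of a nonzero $q^t$-orbits hypermatrix $M$ is
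\[\mad(M)=\min\left\{d^*(P)\tq 0\neq P\leq M,\ P\text{ a $q^t$-orbits hypermatrix}\right\}.\]
\end{definition}

We recall the meaning of this number for codes, which is needed only to interpret the results. Let $C$ be a nonzero abelian code; that is, a nonzero ideal of $\F_q[x_1,\dots,x_s]/\langle x_1^{r_1}-1,\dots,x_s^{r_s}-1\rangle$. Let $U$ be the set of tuples $\alpha=(\alpha_1,\dots,\alpha_s)$ in which $\alpha_k$ is a primitive $r_k$-th root of unity. For $\alpha\in U$, the defining set
\[\D_\alpha(C)=\left\{\bi\in I\tq f\big(\alpha_1^{\bi(1)},\dots,\alpha_s^{\bi(s)}\big)=0\text{ for all }f\in C\right\}\]
is a union of $q$-orbits, and the $q$-orbits outside it correspond to the primitive idempotents of $C$. Taking $t=1$, the apparent distance of $C$ is
\begin{equation}\label{code}
d^*(C)=\max_{\alpha\in U}\ \mad\big(M(\D_\alpha(C))\big)
\end{equation}
\cite[Theorem 12]{BBS}, and it is a lower bound for the minimum distance of $C$ \cite{Camion}.

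\section{Apparent distance and involved indices}

In this section we deal with arbitrary hypermatrices; orbits play no role.

\begin{definition}\label{definv}
Let $M\neq0$. If $s=1$, every element of $\supp(M)$ is an \textit{involved index} of $M$. If $s\geq2$, we call $\bi\in I$ an \textit{involved index} of $M$ if there is an involved pair $(k,b)$ of $M$ such that $\bi(k)=b$ and the remaining coordinates of $\bi$ form an involved index of $H_M(k,b)$.
\end{definition}

Every nonzero hypermatrix has an involved index: choose an involved pair, pass to its hypercolumn, and repeat until a vector is reached. All involved indices lie in the support.

\begin{lemma}\label{key}
Let $\bi$ be an involved index of $M$. If $P\leq M$ and $\bi\in\supp(P)$, then $d^*(P)\geq d^*(M)$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=1$, then $P\neq0$ and every run of zeros of $M$ lies in a run of zeros of $P$, so the inequality holds.

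Let $s\geq2$ and take $(k,b)$ as in Definition~\ref{definv}. We have $H_P(k,b)\leq H_M(k,b)$, and the support of $H_P(k,b)$ contains an involved index of $H_M(k,b)$, namely $\bi$ with its $k$-th coordinate removed. By induction, $d^*(H_P(k,b))\geq d^*(H_M(k,b))$. Every zero hypercolumn of $M$ is also zero in $P$, so $\omega_P(k,b)\geq\omega_M(k,b)$. Hence
\[d^*(P)\geq(\omega_P(k,b)+1)\,d^*(H_P(k,b))\geq(\omega_M(k,b)+1)\,d^*(H_M(k,b))=d^*(M).\qedhere\]
\end{proof}

\section{Computing the minimum apparent distance by deleting orbits}

Let $M$ be a nonzero $q^t$-orbits hypermatrix whose support consists of $\nu$ orbits.

\medskip
\noindent\textbf{Algorithm.} Set $N_0=M$. As long as $N_j\neq0$, compute $d^*(N_j)$, choose one or more involved indices of $N_j$, and obtain $N_{j+1}$ from $N_j$ by putting $0$ on their $q^t$-orbits.
\medskip

Each step deletes at least one orbit from the support. So we get a chain of $q^t$-orbits hypermatrices
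\[M=N_0>N_1>\dots>N_h>N_{h+1}=0,\qquad h<\nu.\]
For $0\leq j\leq h$ we set $c_j=\min\{d^*(N_0),\dots,d^*(N_j)\}$, so that $c_0\geq\dots\geq c_h\geq1$.

\begin{proposition}\label{chain}
In the setting above:
\begin{enumerate}
\item[(a)] $\mad(M)=c_h$.
\item[(b)] If $0\leq j\leq h$ and $P\leq M$ is a $q^t$-orbits hypermatrix with $d^*(P)<c_j$, then $P\leq N_{j+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\neq P\leq M$ be a $q^t$-orbits hypermatrix, and let $u\leq h$ be the last index with $P\leq N_u$. Then $\supp(P)$ meets one of the orbits deleted from $N_u$. Being a union of orbits, it contains that whole orbit, and hence an involved index of $N_u$. By Lemma~\ref{key},
\[d^*(P)\geq d^*(N_u)\geq c_u\geq c_h.\]
This gives (a), because $c_h$ is attained by one of $N_0,\dots,N_h$. If $d^*(P)<c_j$, then $c_u<c_j$, so $u>j$ and $P\leq N_{j+1}$. This gives (b), the case $P=0$ being trivial.
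\end{proof}

We can now read off the main theorem. It is \cite[Theorem 22]{BBS}, together with a final assertion that was obtained there for matrices.

\begin{theorem}\label{main}
Let $D$ be a union of $\mu$ distinct $q^t$-orbits, with $1\leq\mu\leq|\Q_t|-1$, and let $M=M(D)$. There exist pairwise disjoint nonempty sets $\{M\}=\M_0,\M_1,\dots,\M_l$ of nonzero $q^t$-orbits hypermatrices and positive integers $m_0\geq\dots\geq m_l$, with $l\leq\mu$, such that $L\leq M$ and $m_i\leq d^*(L)$ for all $0\leq i\leq l$ and $L\in\M_i$. They have the following properties, where $P$ denotes a $q^t$-orbits hypermatrix.
\begin{enumerate}
\item For $i>0$, each $L\in\M_i$ satisfies $L<L'$ for some $L'\in\M_{i-1}$.
\item For $i>0$, each $P\leq M$ with $d^*(P)<m_{i-1}$ satisfies $P\leq L$ for some $L\in\M_i$.
\item Each nonzero $P\leq M$ satisfies $d^*(P)\geq m_l$.
\item Let $l'$ be the least index with $m_{l'}=m_l$. There are $L\in\M_{l'}$ and $P\leq L$ with $d^*(P)=\mad(M)=m_l$.
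\end{enumerate}
Moreover, the sequences may be chosen so that each $\M_i$ has a single element $M_i$ and $d^*(M_{l'})=\mad(M)$.
\end{theorem}

\begin{proof}
Run the algorithm on $M$ and let $j$ be the least index with $c_j=c_h$. By Proposition~\ref{chain}(a), $d^*(N_j)=c_j=\mad(M)$. We stop the chain at $N_j$ and, to ensure $l\leq\mu$, keep only $N_0$ and at most the last $\mu$ further terms. That is, we put $l=\min\{j,\mu\}$, $e=j-l$ and
\[M_0=M,\qquad M_i=N_{e+i}\quad(1\leq i\leq l),\qquad m_i=c_{e+i}\quad(0\leq i\leq l),\]
and we set $\M_i=\{M_i\}$. Since $\mu\geq1$, we have $l=0$ only if $j=0$. Thus $M_l=N_j$ in all cases.

We have $M_0>\dots>M_l\neq0$, which gives disjointness and (1). The definition of the numbers $c_0,\dots,c_h$ gives $m_0\geq\dots\geq m_l\geq1$ and $m_i\leq d^*(M_i)$. Property (2) is Proposition~\ref{chain}(b) for the index $e+i-1$. Property (3) holds because $m_l=c_j=\mad(M)$. Finally, $l'=l$ by the choice of $j$, so $P=L=M_l$ gives (4) and the last assertion.
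\end{proof}

\begin{remark}
The value of \cite[Theorem 22]{BBS} lies in constructing the sequences without knowing $\mad(M)$ in advance; as a bare existence statement it would be satisfied by $l=0$ and $m_0=\mad(M)$. The proof above is such a construction, and it examines at most $\nu=|\Q_t|-\mu$ hypermatrices of dimension $s$. So the linear bound given for $s=2$ in \cite[Remark 20]{BBS} holds for every $s$. When $s=2$, the involved indices are the positions of the nonzero entries in the involved rows and columns, and choosing all of them reproduces the deletion step of \cite[Proposition 19]{BBS}.
\end{remark}

\begin{examples}
In both examples $t=1$.

\textit{1)} Let $q=3$, $I=\Z_2\times\Z_2\times\Z_4$ and $\supp(M)=\{(0,0,c)\tq c\in\Z_4\}\cup\{(1,1,0)\}$, a union of four orbits. The products in \eqref{rec} are $8$ for the pairs $(1,1)$ and $(2,1)$, and at most $4$ for the others. So $d^*(N_0)=8$, and the only involved index is $(1,1,0)$. After deleting it we get $d^*(N_1)=4$, and every index in $\supp(N_1)$ is involved. Choosing all of them gives $N_2=0$. Hence $\mad(M)=4$, and we have examined two of the fifteen candidates.

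\textit{2)} The hypermatrix in \cite[Example 23]{BBS} has $q=2$, $I=\Z_3\times\Z_3\times\Z_5$ and $\supp(M)=\{(1,1),(2,2)\}\times\Z_5$. Here $d^*(M)=6$ and $(1,2)$ is an involved pair. The matrix $H_M(1,2)$ has just one nonzero row, which is involved and consists of ones. So the five indices $(2,2,c)$ are involved. Their orbits cover $\supp(M)$, and choosing all of them gives $N_1=0$. Hence $\mad(M)=6$ after one step.
\end{examples}

\section{Applications}

\subsection{Counting operations}

Counting hypermatrices does not account for the cost of evaluating \eqref{rec}. We now include this cost. We assume $r_k\geq2$ for all $k$, and we set $n=\prod_k r_k$ and $T=\prod_k(r_k+1)$.

\begin{corollary}\label{cost}
If the support of $M$ consists of $\nu\geq 1$ orbits, then $\mad(M)$ can be computed with $O(\nu sT)$ arithmetic operations. Consequently, the apparent distance of a nonzero semisimple abelian code of length $n$ can be computed from a defining set with $O(n^4)$ operations, uniformly in $s$.
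\end{corollary}

\begin{proof}
A subarray of $N_j$ is obtained by either fixing each coordinate or leaving it free, so there are $T$ subarrays. We tabulate their apparent distances in order of increasing dimension. If coordinate $k$ is free in a subarray, one cyclic scan of its $r_k$ hypercolumns, already tabulated, finds the best product in direction $k$ with $O(r_k)$ operations. Coordinate $k$ is free in $T/(r_k+1)$ subarrays, so the whole table costs $O(sT)$. Recording where each maximum is attained yields an involved index, and deleting its orbit costs $O(sn)$. There are at most $\nu$ steps, which proves the first claim.

For the second claim, let $\D_\alpha(C)$ be given. Every $\beta\in U$ has the form $\beta_k=\alpha_k^{u_k}$ with $u_k$ a unit modulo $r_k$, and $\bi\in\D_\beta(C)$ if and only if $(u_1\bi(1),\dots,u_s\bi(s))\in\D_\alpha(C)$. So \eqref{code} requires at most $n$ runs of the algorithm. Since $\nu\leq n$, $s\leq\log_2n$ and $T\leq(3/2)^sn\leq n^{\log_23}$, the total is $O(n^{2+\log_23}\log n)$, which is $O(n^4)$.
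\end{proof}

\subsection{Replacing the BCH bound by other bounds}

For each $r$, let $\delta_r$ be a function from the proper subsets of $\Z_r$ to the positive integers, nondecreasing with respect to inclusion. Write $Z_k(M)=\{b\tq H_M(k,b)=0\}$. Define $\Delta(0)=0$, define $\Delta(M)=\delta_{r_1}(\Z_{r_1}\setminus\supp(M))$ for a nonzero vector, and for $s\geq2$ and $M\neq0$ set
\[\Delta(M)=\max\left\{\delta_{r_k}(Z_k(M))\,\Delta(H_M(k,b))\tq H_M(k,b)\neq0\right\}.\]
The $\mathbb B$-apparent distances of \cite[Section 4]{BGS} have this form. They include the strong apparent distance, for which $\delta_r$ is the BCH bound.

\begin{proposition}
Define involved pairs, involved indices and $\mad$ with $\Delta$ in place of $d^*$. Then Lemma~\ref{key}, Proposition~\ref{chain} and Theorem~\ref{main} hold for $\Delta$.
\end{proposition}

\begin{proof}
In Lemma~\ref{key}, the case $s=1$ follows from the monotonicity of $\delta_{r_1}$. In the inductive step, $Z_k(P)\supseteq Z_k(M)$ gives $\delta_{r_k}(Z_k(P))\geq\delta_{r_k}(Z_k(M))$, which replaces the inequality $\omega_P(k,b)\geq\omega_M(k,b)$. The other two proofs use only that lemma, the existence of involved indices, and positivity on nonzero hypermatrices.
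\end{proof}

\section{Conclusion}

We proved the theorem of Bernal, Bueno-Carre\~no and Sim\'on on the minimum apparent distance from one lemma about involved indices and a classical deletion argument. The proof is the same in every dimension and produces a single chain of hypermatrices. It extends the linear bound on the number of evaluations from two variables to any number, gives a polynomial bound on the total number of operations, and applies equally to the strong and $\mathbb B$-apparent distances.

\end{document}
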